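\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
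\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\lw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\depth}{depth}

\title[GL-equivariant modules in positive characteristic]{GL-equivariant modules in positive characteristic\\ and varieties of unseparated flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

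\begin{document}

\begin{abstract}
Let $A$ be the polynomial ring on $d$ copies of the standard representation of $\GL_\infty$, over an algebraically closed field of characteristic $p>0$. We determine the structure of the derived category of finitely generated equivariant $A$-modules. It has a semi-orthogonal decomposition, whose pieces are generated by complexes that come from varieties of unseparated flags in a $d$-dimensional space. This was known for $d=1$, where these varieties are points, and is the counterpart of the theory of Sam and Snowden in characteristic zero. We use it to classify the equivariant prime ideals, compute the Grothendieck group, and prove finiteness theorems for local cohomology and free resolutions.

Some of the theory does not survive. We construct a module whose projective dimension and regularity, as functions of the rank $n$ of the general linear group, are linear except for a jump at every power of $p$.
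\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\bk$ be an algebraically closed field, let $E$ be a vector space of dimension $d$, and put $V=\bk^{\infty}$. We study the ring $A=\Sym(E \otimes V)$, and its modules that carry a compatible polynomial action of $\GL=\bigcup_n \GL_n$. Such a module $M$ is a compatible family of equivariant modules $M(\bk^n)$ over the coordinate rings of $d \times n$ matrices. Determinantal ideals, their powers, and their syzygies are all examples.

In characteristic zero, Sam and Snowden described these modules for $d=1$ in \cite{SS1}, and for every $d$ in \cite{SS2}. The derived category is built from $d+1$ pieces, one for each Grassmannian of $E$, and this controls characters, local cohomology and resolutions. Their proofs rely on semisimplicity and on the Borel--Weil--Bott theorem. In characteristic $p$ neither is available, and there are new modules, such as quotients by Frobenius powers. Ganapathy \cite{Ga1} developed the theory in this setting for $d=1$. The purpose of this paper is to develop it for all $d$.

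\subsection{Statement of results}

Suppose from now on that $\bk$ has characteristic $p>0$. A {\bf type} is a sequence of integers $\tau=(s_0,s_1,\ldots)$ with $d \ge s_0 \ge s_1 \ge \cdots \ge 0$. We order types termwise. Let $Y_\tau$ be the variety of sequences of subspaces
\[
F_a \subset E^{(a)}, \qquad \operatorname{codim} F_a=s_a, \qquad F_a^{(1)} \subset F_{a+1},
\]
where $(-)^{(a)}$ is the $a$th Frobenius twist. It is smooth and projective. Since $F_a \otimes V^{(a)}$ consists of $p^a$th powers of linear forms, we can form the sheaf of algebras
\[
B_\tau=(\cO_{Y_\tau} \otimes A)/(F_a \otimes V^{(a)} : a \ge 0).
\]
Let $\cD_\tau$ be the triangulated category generated by the complexes of $A$-modules
\[
\RG(Y_\tau, B_\tau \otimes \cG \otimes T),
\]
with $\cG$ a coherent sheaf and $T$ a simple polynomial representation. Our results are as follows.
\begin{enumerate}[1.]
\item The categories $\cD_\tau$ generate the bounded derived category of finitely generated $A$-modules (Theorem~\ref{thm:main}(a)).
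\item There are no non-zero maps from $\cD_\sigma$ to $\cD_\tau$ unless $\tau \le \sigma$ (Theorem~\ref{thm:main}(b)). These categories therefore form a semi-orthogonal decomposition.
\item The equivariant prime ideals of $A$ correspond bijectively to the points of the scheme $\coprod_\tau Y_\tau$ (Theorem~\ref{thm:primes}).
\item The Grothendieck group of finitely generated $A$-modules is $\bigoplus_\tau \rK(Y_\tau) \otimes \Lambda$, where $\Lambda$ is the ring of symmetric functions. The class of a module is determined by its character (Theorem~\ref{thm:K}).
\item The local cohomology of a finitely generated module $M$ has finite total length (Theorem~\ref{thm:loccoh}). The degrees of its syzygies are bounded by a linear function of the homological degree. If $M \ne 0$, the projective dimension of $M(\bk^n)$ is an integer multiple of $n$ up to a bounded error (Theorem~\ref{thm:res}).
\item This error need not be eventually constant, or even eventually periodic. If $d=3$ and $\bk$ is not algebraic over $\bF_p$, there is a finitely generated module $M$ with
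\[
\pdim M(\bk^n)=2n-1+\epsilon(n), \qquad \reg M(\bk^n)=(p-1)n+\epsilon(n)
\]
for $n \gg 0$, where $\epsilon(n)$ is $1$ if $n$ is a power of $p$ and is $0$ otherwise (Theorem~\ref{thm:example}).
\end{enumerate}

\subsection{Applications}

Taking multilinear parts in result~1 gives generators for the derived category of $\mathrm{FI}_d$-modules in characteristic $p$ (Corollary~\ref{cor:FId}). Only ordinary Grassmannians appear there.

Le, Nagel, Nguyen and R\"omer \cite{LNNR} conjectured that projective dimension is eventually linear along chains of ideals invariant under symmetric groups. Sam and Snowden \cite{SS4} proved the corresponding statement for $A$-modules in characteristic zero. Results~5 and~6 show that their theorem holds in characteristic $p$ up to a bounded error, and that the error cannot be removed.

\subsection{Relation to previous work}

For $d=1$ every $Y_\tau$ is a point, and the algebras $B_\tau$ are $A$ and its quotients by Frobenius powers of the maximal ideal. In that case the generators, the prime ideals and the bounds on resolutions are due to Ganapathy \cite{Ga1}; see \cite{Ga2} for an axiomatic treatment of generic categories that covers the truncated algebras. The form of results~1, 2 and~4 is modeled on \cite{SS1, SS2, SS3}. The varieties $Y_\tau$ are among the varieties of unseparated flags of Haboush and Lauritzen \cite{HL}.

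Several ideas in the proofs come from elsewhere. Lowering the degree of generators by a shift goes back to Draisma \cite{Dr}, and was adapted to modules in \cite{Sn, Ga1}. Splitting a shift map in order to kill Ext groups is familiar from the theory of $\mathrm{FI}$-modules; compare \cite{Dj}. Syzygies are computed by the geometric method of Kempf, Lascoux and Weyman \cite{We}. The example rests on the recurrence sequence of Lech \cite{Le}. The main new steps are Proposition~\ref{prop:ideals}, which finds a Frobenius power of a minor in every non-zero prime ideal of a fiber of $B_\tau$, and Proposition~\ref{prop:compare}, which moves modules to $Y_\tau$ using only Serre vanishing.

Everything here concerns algebras generated in degree one. We do not settle the central open problem of the subject, which asks if all finitely generated twisted commutative algebras in characteristic zero are noetherian.

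\subsection{Roadmap}

The first part of the paper constructs the algebras $B_\tau$ (\S\ref{sec:flags}) and proves the structure theorem (\S\ref{sec:structure}). The second part treats characters (\S\ref{sec:K}) and homological invariants (\S\ref{sec:homological}). The example in \S\ref{ss:example} depends only on \S\ref{sec:background}, \S\ref{sec:flags} and Lemma~\ref{lem:tor}.

\subsection{Notation}

Ideals and modules are always equivariant, and finite generation is meant in the equivariant sense. We write $\Mod_A$ for the category of finitely generated $A$-modules. We write $\rD^b(A)$ for the category of bounded complexes of arbitrary $A$-modules with finitely generated cohomology, a full subcategory of the derived category. The standard basis of $V$ is $e_1,e_2,\ldots$, and $x(v)$ means $x \otimes v \in A$ for $x \in E$ and $v \in V$. The ideal of $A$ generated by $E \otimes V$ is $\fm$.

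\section{Background} \label{sec:background}

We collect here the general facts about equivariant modules that we need.

\subsection{Polynomial representations}

Let $\cV$ be the category of polynomial representations of $\GL$. We identify these with direct sums of homogeneous strict polynomial functors \cite{FS}, and write $M(U)$ for the value of $M$ on a vector space $U$. The objects of a given degree are the modules over a finite dimensional algebra, the Schur algebra. Simple objects are absolutely simple, and characters identify the Grothendieck group of finite length objects with $\Lambda$.

Let $S$ be a scheme of finite type over $\bk$, or over an extension field. A {\bf polynomial sheaf} on $S$ is a quasi-coherent sheaf $\cN$ with a polynomial action of $\GL$. It is {\bf coherent} if it has bounded degree and each $\cN(\bk^n)$ is coherent. Using the radical of the Schur algebra, one sees that a coherent polynomial sheaf has a finite filtration with quotients $\cG \otimes T$, where $\cG$ is a coherent sheaf and $T \in \cV$ is simple.

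\subsection{Modules}

Put $A_S=\cO_S \otimes A$. An $A_S$-module is finitely generated if a coherent polynomial subsheaf generates it.

\begin{proposition} \label{prop:noeth}
Finitely generated $A_S$-modules are noetherian.
\end{proposition}

\begin{proof}
We may assume $S$ is affine. A weight vector of degree $m$ involves at most $m$ basis vectors. So if $M$ is finitely generated, then $n \mapsto M(\bk^n)$ is a finitely generated $\mathrm{FI}$-module over the $\mathrm{FI}$-algebra $n \mapsto A_S(\bk^n)$. Nagel and R\"omer prove that such modules are noetherian, over any noetherian coefficient ring \cite[Theorem~6.15]{NR}.
\end{proof}

\begin{lemma} \label{lem:serre}
Let $S$ be projective over $\bk$, let $\cL$ be an ample line bundle, and let $\cM$ be a finitely generated $A_S$-module. Then the $A$-modules $\rH^i(S,\cM)$ are finitely generated, and $\rH^i(S, \cM \otimes \cL^m)=0$ for $i>0$ and $m \gg 0$.
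\end{lemma}

\begin{proof}
Both statements hold for $\cL^{-r} \otimes A \otimes T$, with $T \in \cV$ of finite length. Any $\cM$ is a quotient of such a module, and the kernel is finitely generated. Now use descending induction on $i$, starting above the dimension of $S$.
\end{proof}

\subsection{The shift functor}

Define $(\Sh_n M)(U)=M(\bk^n \oplus U)$. If $M$ is an $A$-module then so is $\Sh_n M$, through the inclusion $A(U) \subset A(\bk^n \oplus U)$. The functor $\Sh_n$ is exact. For $h \in A(\bk^n)$, multiplication by $h$ gives a natural map of $A$-modules
\[
\iota_h \colon M \to \Sh_n M.
\]
Let $\langle h \rangle$ be the ideal generated by $h$. The same definitions apply to quotients of $A_S$.

\begin{lemma} \label{lem:iota}
The kernel of $\iota_h$ is the largest submodule of $M$ that is killed by $\langle h \rangle$.
\end{lemma}

\begin{proof}
A submodule killed by $\langle h \rangle$ clearly lies in the kernel. Suppose that $y \in M(U)$ and $hy=0$ in $M(\bk^n \oplus U)$. Applying the map $(\varphi, 1) \colon \bk^n \oplus U \to U$, we find $\varphi(h)y=0$ for every linear map $\varphi \colon \bk^n \to U$. The elements $\varphi(h)$ generate $\langle h \rangle(U)$.
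\end{proof}

A proper ideal $\fq$ is {\bf prime} if $\fa\fb \subset \fq$ implies $\fa \subset \fq$ or $\fb \subset \fq$. By the lemma, it is equivalent to ask that $hh' \notin \fq$ whenever $h, h' \notin \fq$ involve disjoint sets of basis vectors. The quotient by a prime ideal may well contain nilpotent elements. By Proposition~\ref{prop:noeth} and the usual argument, every ideal contains a product of primes that contain it.

\part{Structure of $A$-modules}

\section{The algebras $B_\tau$} \label{sec:flags}

In \S\ref{ss:types} and \S\ref{ss:local} we describe $Y_\tau$ and $B_\tau$. In \S\ref{ss:minors} we relate them to Frobenius powers of determinantal ideals.

\subsection{Types} \label{ss:types}

Let $\tau=(s_a)$ be a type, and let $s_\infty$ be the eventual value of $s_a$. There are unique elements $q_1 \ge \cdots \ge q_d$ of $\{1,p,p^2,\ldots,\infty\}$ such that
\[
s_a=\#\{i \mid q_i>p^a\}.
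\]
The order on types is the termwise order on the $q_i$, so it satisfies the descending chain condition.

For a vector bundle $F$ we write $F^{(1)}$ for its pullback by the absolute Frobenius map. On $Y=Y_\tau$ we have the bundles
\[
Q_a=E^{(a)}/F_a, \qquad G_a=F_a/F_{a-1}^{(1)},
\]
where $F_{-1}=0$. The rank of $G_a$ is the number of $i$ with $q_i=p^a$. Choosing $F_0,F_1,\ldots$ in turn exhibits $Y$ as a finite tower of Grassmann bundles, with tautological subbundles $G_a \subset Q_{a-1}^{(1)}$ (read $E$ for the right side if $a=0$).

\subsection{Local description} \label{ss:local}

Put $B=B_\tau$, and fix a basis of $E$. Note that $Q_{a+1}$ is a quotient of $Q_a^{(1)}$. So near any point of $Y$ we can order the basis as $x_1,\ldots,x_d$, in such a way that the images of $x_1, \ldots, x_{s_a}$ form a basis of $Q_a$ for every $a$. We call an open set {\bf standard} if some ordering has this property on it.

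On a standard open set, for each $j$ with $q_j=p^a$ finite, $F_a$ has a unique section of the form
\[
f_j=x_j^{q_j}-\sum_{i \le s_a} c_{ij} x_i^{q_j}.
\]
For fixed $a$, these sections give a basis of $G_a$. Thus $B(\bk)=\cO[x_1,\ldots,x_d]/(f_j)$. The polynomial $f_j$ is monic in $x_j$ and involves no later variable. It follows that the $f_j$ form a regular sequence, and that $B(\bk)$ is free on the monomials $x^\alpha$ with $\alpha_i<q_i$. Furthermore,
\[
B(U \oplus U')=B(U) \otimes_{\cO} B(U').
\]
In particular $B$ is flat over $Y$, and the zero ideal of each fiber $B_y$ is prime.

For a coherent polynomial sheaf $\cN$ on $Y$, put
\[
\Phi_\tau(\cN)=\RG(Y, B \otimes_{\cO} \cN).
\]
We compute this with a \v{C}ech complex. It lies in $\rD^b(A)$ by Lemma~\ref{lem:serre}, and the objects $\Phi_\tau(\cN)$ generate $\cD_\tau$.

\subsection{Frobenius powers of minors} \label{ss:minors}

Let $I(s,a)$ be the ideal of $A$ generated by the $p^a$th powers of the $s \times s$ minors, that is, by the image of $\lw{s}E^{(a)} \otimes \lw{s}V^{(a)}$. It decreases as $s$ or $a$ increases, and $I(0,a)=A$. Put
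\[
\fri_\tau=\sum_{a \ge 0} I(s_a+1,a), \qquad \Delta_a=I(s_a,a) B.
\]
The map $E^{(a)} \otimes V^{(a)} \to B$ factors through $Q_a \otimes V^{(a)}$, and so $\fri_\tau B=0$. On a standard open set, $\Delta_a$ is generated by
\[
\delta_a=\det \big( x_i(e_j)^{p^a} \big)_{1 \le i,j \le s_a}.
\]
This element is a signed sum of distinct members of the monomial basis of $B(\bk^{s_a})$. Hence some $\cO$-linear form on $B(\bk^{s_a})$ takes the value $1$ on it.

Let $\Mod_{<\tau}$ be the Serre subcategory of $\Mod_A$ generated by the modules that are killed by $\fri_\sigma$ for some $\sigma<\tau$.

\begin{lemma} \label{lem:lower}
If $M \in \Mod_A$ is killed by $\fri_\tau$ and by a product of ideals of the form $I(s_a,a)$, then $M \in \Mod_{<\tau}$.
\end{lemma}

\begin{proof}
By filtering, we may assume that one ideal $I(s_a,a)$ kills $M$. If $s_a=0$ then $M=0$. Otherwise, obtain $\sigma$ from $\tau$ by replacing $s_b$ with $\min(s_b, s_a-1)$ for all $b \ge a$. Then $\sigma<\tau$ and $\fri_\sigma \subset \fri_\tau+I(s_a,a)$.
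\end{proof}

\section{The structure of $\rD^b(A)$} \label{sec:structure}

The main theorem is stated in \S\ref{ss:main}. To prove the first half, we study the ideals of the fibers of $B_\tau$ in \S\ref{ss:ideals}, find generators for $B_\tau$-modules in \S\ref{ss:Bmod}, and compare these modules with $A$-modules in \S\ref{ss:compare}. The second half is proved in \S\ref{ss:orth}. The last two subsections treat prime ideals and $\mathrm{FI}_d$-modules.

\subsection{The main theorem} \label{ss:main}

\begin{theorem} \label{thm:main}
We have the following:
\begin{enumerate}[\rm (a)]
\item A finitely generated module killed by $\fri_\tau$ lies in the triangulated category generated by the $\cD_\sigma$ with $\sigma \le \tau$. In particular, the $\cD_\tau$ generate $\rD^b(A)$.
\item We have $\Hom(\cD_\sigma, \cD_\tau)=0$ unless $\tau \le \sigma$.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor:triangle}
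Let $\Sigma$ be a downward closed set of types. Every $M \in \rD^b(A)$ fits into a unique distinguished triangle
\[
M_\Sigma \to M \to M^\Sigma \to
\]
in which $M_\Sigma$ lies in the category generated by the $\cD_\sigma$ with $\sigma \in \Sigma$, and $M^\Sigma$ lies in the category generated by the $\cD_\tau$ with $\tau \notin \Sigma$.
\end{corollary}

\begin{proof}
By (b), there are no non-zero maps from the first category to the second. This gives uniqueness, and shows that the objects admitting such a triangle form a triangulated subcategory. By (a), this subcategory is everything.
\end{proof}

For the rest of \S\ref{sec:structure} we fix $\tau$, and write $Y=Y_\tau$ and $B=B_\tau$.

\subsection{Ideals in the fibers} \label{ss:ideals}

\begin{proposition} \label{prop:ideals}
Let $y$ be a point of $Y$ with values in a field $K$. Every non-zero ideal of $B_y$ contains a product of ideals of the form $\Delta_a$.
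\end{proposition}

\begin{proof}
A containment of ideals can be checked after extending scalars, so assume that $K$ is algebraically closed. The $F_a$ are then Frobenius twists of the members of an ordinary flag in $E \otimes K$. In a suitable basis, the algebra $C=B_y(K)$ is $K[x_1,\ldots,x_d]/(x_i^{q_i})$, where the relation is omitted if $q_i=\infty$. It is enough to show that a non-zero prime $\fq$ contains some $\delta_a$. Put $D=B_y/\fq$.

For each $n$ we have a surjection
\[
\mu_n \colon D(K^n) \otimes C \to D(K^{n+1}),
\]
which is graded by the degree in $e_{n+1}$. If every $\mu_n$ were injective then $\fq$ would be zero. Let $w$ be the least degree in which some $\mu_n$ has a kernel, and let $f \ne 0$ be an element of this kernel. We have $w>0$, since $D(K^n)$ is a summand of $D(K^{n+1})$.

Substitute $e_{n+1}+e_{n+2}$ for $e_{n+1}$. This applies the comultiplication of $C$ to $f$, and gives an element of the kernel of
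\[
D(K^n) \otimes C \otimes C \to D(K^{n+2}).
\]
This map is $\mu_{n+1} \circ (\mu_n \otimes 1)$, so it is injective in every bidegree $(w',w'')$ with $w',w''<w$. Therefore $f \in D(K^n) \otimes \operatorname{Prim}(C)$. The coproducts of distinct monomials have no terms in common, so $\operatorname{Prim}(C)$ is spanned by the primitive monomials. These are the $x_i^{p^a}$ with $p^a<q_i$. Thus $w=p^a$ for some $a$, and we have a relation
\[
\sum_{i=1}^{s_a} h_i \cdot x_i(e_{n+1})^{p^a}=0
\]
in $D$, where the $h_i \in D(K^n)$ are not all zero.

The same relation holds with $e_{n+j}$ in place of $e_{n+1}$, for $1 \le j \le s_a$. By Cramer's rule, each $h_i$ is killed by the copy of $\delta_a$ on these $s_a$ basis vectors. As $\fq$ is prime, $\delta_a \in \fq$.
\end{proof}

\subsection{Modules over $B$} \label{ss:Bmod}

Let $\cC$ be the smallest class of finitely generated $B$-modules with the following properties:
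\begin{itemize}
\item It contains $B \otimes \cN$ for every coherent polynomial sheaf $\cN$.
\item It contains every finitely generated module that is killed by some $\Delta_a$.
\item If it contains two terms of a short exact sequence then it contains the third.
\end{itemize}
This class is stable under tensoring with line bundles on $Y$.

\begin{proposition} \label{prop:Bmod}
Every finitely generated $B$-module belongs to $\cC$.
\end{proposition}

\begin{proof}
We prove by noetherian induction that $\cC$ contains all finitely generated modules on a closed subscheme $Z \subset Y$. By filtering, we may assume that $Z$ is integral. Let $K$ be its function field, and let a subscript $K$ denote the generic fiber. All modules below are on $Z$.

Call a finitely generated module $\cM$ {\bf negligible} if a non-zero ideal of $B_K$ kills $\cM_K$. Such a module is in $\cC$. Indeed, by Proposition~\ref{prop:ideals}, some product $\Pi$ of ideals $\Delta_a$ kills $\cM_K$. Then $\Pi\cM$ is finitely generated and generically zero, so it lives on a proper closed subscheme of $Z$. The quotient $\cM/\Pi\cM$ has a finite filtration in which each piece is killed by some $\Delta_a$.

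We now use induction on $m$ to treat modules generated in degrees $\le m$. By filtering, we may assume that
\[
\cM=(B \otimes \cG \otimes T)/\cK,
\]
where $T$ is simple of degree $m$ and $\cG$ is a coherent sheaf on $Z$ of rank at most one. If $\cK_K=0$ then $\cK$ is negligible, and we are done. Otherwise $\cK_K$ is a non-zero submodule of $B_K \otimes T$. Choose a non-zero element $f=\sum b_i \otimes t_i$ of $\cK_K(K^n)$, for some $n$. Write $\Sh_n T=T \oplus T'$, where $T'$ is the part of degree $<m$. Then
\[
\Sh_n(B_K \otimes T)=\big(B_K(K^n) \otimes B_K \otimes T\big) \oplus P', \qquad P'=B_K(K^n) \otimes B_K \otimes T'.
\]
Given a linear map $\varphi \colon K^n \to U$, apply $(1,\varphi) \colon K^n \to K^n \oplus U$ to $f$, and take the component of degree $m$ in $U$. We obtain an element of $(\Sh_n \cK_K)(U)$ that is congruent modulo $P'$ to $\sum b_i \otimes \varphi(t_i)$. As $U$ and $\varphi$ vary, these sums span a non-zero subfunctor of $B_K(K^n) \otimes T$. Since $T$ is absolutely simple, this subfunctor contains $h \otimes T$ for some non-zero $h \in B_K(K^n)$. Hence
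\begin{equation} \label{eq:lower}
h \otimes T \subset \Sh_n \cK_K+P'.
\end{equation}

After scaling $h$ by an element of $K^\times$, we may assume that it extends to a section of $\cL \otimes B(\bk^n)|_Z$, for some line bundle $\cL$ on $Y$. Consider the map
\[
\iota_h \colon \cL^{-1} \otimes \cM \to \Sh_n \cM.
\]
Its kernel is negligible, by Lemma~\ref{lem:iota}. Let $\cM_1$ be its image. The image of $B(\bk^n) \otimes B \otimes \cG \otimes T'$ in $\Sh_n \cM$ is a directed union of finitely generated submodules that are generated in degrees $<m$. By \eqref{eq:lower}, one of them, say $\cM_2$, satisfies $(\cM_1)_K \subset (\cM_2)_K$.

Both $\cM_2$ and $\cM_2/(\cM_1 \cap \cM_2)$ are in $\cC$ by induction on $m$, and so $\cM_1 \cap \cM_2 \in \cC$. The quotient $\cM_1/(\cM_1 \cap \cM_2)$ is negligible. It follows that $\cM_1$, then $\cL^{-1} \otimes \cM$, and finally $\cM$ belong to $\cC$.
\end{proof}

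\subsection{Comparison of $A$-modules and $B$-modules} \label{ss:compare}

\begin{proposition} \label{prop:compare}
Let $M \in \Mod_A$ be killed by $\fri_\tau$. Then the cone of the natural map $M \to \RG(Y, B \otimes_A M)$ has cohomology in $\Mod_{<\tau}$.
\end{proposition}

We will first work on a product of Grassmannians that contains $Y$. Choose $\ell$ with $s_\ell=s_\infty$. Let $X_a$ be the Grassmannian of rank $s_a$ quotients $Q_a=E^{(a)}/F_a$, and put $X=X_0 \times \cdots \times X_\ell$. With $a$ running from $0$ to $\ell$, define
\[
B'=A_X/(F_a \otimes V^{(a)}), \qquad \cL=\bigotimes_a \det Q_a, \qquad T=\bigotimes_a \lw{s_a} V^{(a)}, \qquad \fj=\prod_a I(s_a,a).
\]
The line bundle $\cL$ is ample, and $B=B'|_Y$. Products of minors give a map $\cL \otimes T \to B'$, and hence maps $\nu_m \colon \cL^m \otimes T^{\otimes m} \to B'$. Put $\bar{A}=A/\fri_\tau$. It maps to $\Gamma(X,B')$.

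\begin{lemma} \label{lem:mu}
For $m \gg 0$ there is a map $\mu_m \colon \Gamma(X,\cL^m) \otimes T^{\otimes m} \to \bar{A}$ that lifts $\Gamma(\nu_m)$, and whose image generates $\fj^m \bar{A}$. Moreover, for each $a$ the composite
\[
\Gamma(X, F_a \otimes \cL^m) \otimes V^{(a)} \otimes T^{\otimes m} \to \big(E^{(a)} \otimes V^{(a)}\big) \otimes \big(\Gamma(X,\cL^m) \otimes T^{\otimes m}\big) \to \bar{A}
\]
vanishes.
\end{lemma}

\begin{proof}
By the K\"unneth formula, we can treat the factors $X_a$ separately and multiply the results. Let $R_a$ be the quotient of $\Sym(E^{(a)} \otimes V^{(a)})$ by the ideal of minors of size $s_a+1$. It maps to $\bar{A}$. The ideal of minors is radical \cite[Theorem~2.11]{BV}, and every matrix of rank $\le s_a$ factors through a quotient of rank $s_a$. Therefore the map
\[
R_a \to \Gamma(X_a, \Sym(Q_a \otimes V^{(a)}))
\]
is injective. For $m \gg 0$, the sections of $(\det Q_a)^m$ are spanned by products of $m$ Pl\"ucker coordinates. So the natural map from $\Gamma(X_a,(\det Q_a)^m) \otimes (\lw{s_a}V^{(a)})^{\otimes m}$ to the right side takes values in $R_a$, and its image is the span of the products of $m$ minors of size $s_a$. This defines the $a$th factor of $\mu_m$. The vanishing can be checked in $\Sym(Q_a \otimes V^{(a)})$, where $F_a \otimes V^{(a)}$ is zero.
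\end{proof}

\begin{lemma} \label{lem:incidence}
If $\cI$ is the ideal sheaf of $Y$ in $X$, then $\fj \cI B'=0$.
\end{lemma}

\begin{proof}
The ideal $\cI$ is generated by the matrix entries of the maps $F_{a-1}^{(1)} \to Q_a$, for $1 \le a \le \ell$. Let $z_1,\ldots,z_{s_a}$ be a local basis of $Q_a$, and let $\sum \gamma_i z_i$ be the image of a section of $F_{a-1}^{(1)}$. The relations $F_{a-1} \otimes V^{(a-1)}$ vanish in $B'$, and so do their $p$th powers. Thus $\sum \gamma_i z_i(v)=0$ in $B'$ for all $v \in V^{(a)}$. By Cramer's rule, each $\gamma_i$ kills all the determinants $\det(z_i(v_j))$. These determinants generate $I(s_a,a)B'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Put $\cM=B' \otimes_A M$. The map in question is the composite
\[
M \to \RG(X,\cM) \to \RG(X, \cM/\cI\cM).
\]
The cohomology modules of both cones are finitely generated and killed by $\fri_\tau$. By Lemma~\ref{lem:lower}, it suffices to show that they are killed by a power of $\fj$. For the second map, this follows from Lemma~\ref{lem:incidence}.

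For the first map, consider the presentation
\[
\bigoplus_a F_a \otimes V^{(a)} \otimes M \to \cO_X \otimes M \to \cM \to 0.
\]
Apply Lemma~\ref{lem:serre} to $\cM$ and to the kernels of the first two maps. For $m \gg 0$, we find that $\cM \otimes \cL^m$ has no higher cohomology, and that
\[
\bigoplus_a \Gamma(F_a \otimes \cL^m) \otimes V^{(a)} \otimes M \to \Gamma(\cL^m) \otimes M \to \Gamma(\cM \otimes \cL^m) \to 0
\]
is exact. By Lemma~\ref{lem:mu}, the map $\Gamma(\cL^m) \otimes M \otimes T^{\otimes m} \to M$ given by $\mu_m$ descends to a map
\[
\rho \colon \Gamma(\cM \otimes \cL^m) \otimes T^{\otimes m} \to M.
\]
Let $\eta \colon M \to \Gamma(\cM)$ be the natural map, and let $u=\mu_m(g \otimes t)$. For $z \in M$ and $z' \in \Gamma(\cM)$ we have
\[
uz=\rho(g\,\eta(z) \otimes t), \qquad uz'=\eta\big(\rho(gz' \otimes t)\big).
\]
So $u$ kills the kernel and the cokernel of $\eta$. For $i>0$, multiplication by $u$ on $\rH^i(X,\cM)$ factors through $\rH^i(X, \cM \otimes \cL^m)=0$. The elements $u$ generate $\fj^m\bar{A}$, which finishes the proof.
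\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\cD$ be the triangulated category generated by the $\cD_\sigma$ with $\sigma \le \tau$. By induction on $\tau$, it contains $\Mod_{<\tau}$. In view of Proposition~\ref{prop:compare}, we need only show that $\RG(Y,\cM) \in \cD$ for every finitely generated $B$-module $\cM$. This is true by definition if $\cM=B \otimes \cN$. It is true by Lemma~\ref{lem:lower} if some $\Delta_a$ kills $\cM$. So it is true for all $\cM$, by Proposition~\ref{prop:Bmod}. For the last assertion of (a), note that $\fri_\tau=0$ when $\tau=(d,d,\ldots)$.
\end{proof}

\subsection{Orthogonality} \label{ss:orth}

\begin{lemma} \label{lem:orth}
Let $\Omega \subset Y$ be a standard affine open set, let $\cN$ be a coherent polynomial sheaf, and put $J=\Gamma(\Omega, B \otimes \cN)$. If $N$ is an $A$-module killed by some $I(s_a,a)$, then $\Ext^i_A(N,J)=0$ for all $i$.
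\end{lemma}

\begin{proof}
Put $s=s_a$, and regard $h=\delta_a$ as an element of $I(s,a)(\bk^s)$. We have
\[
\Sh_s J=\Gamma(\Omega, B(\bk^s) \otimes B \otimes \Sh_s \cN).
\]
Choose an $\cO$-linear form on $B(\bk^s)$ that takes the value $1$ on $h$. Together with the projection $\Sh_s \cN \to \cN$, it gives an $A$-linear left inverse to $\iota_h \colon J \to \Sh_s J$. On the other hand, $\iota_h$ vanishes on $N$. For a morphism $\xi \colon N \to J[i]$ in the derived category, naturality gives $\iota_h \circ \xi=\Sh_s(\xi) \circ \iota_h=0$. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $\tau \not\le \sigma$ then $I(s_a,a) \subset \fri_\sigma$ for some $a$. So this ideal kills the cohomology of each generator of $\cD_\sigma$. Each generator of $\cD_\tau$ is a finite \v{C}ech complex, whose terms are sums of modules $J$ as in Lemma~\ref{lem:orth}. The result follows from that lemma.
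\end{proof}

\subsection{Prime ideals}

For a point $y$ of the scheme $Y_\tau$, let $\fp_y$ be the kernel of $A \to B_y$. It is prime by \S\ref{ss:local}.

\begin{theorem} \label{thm:primes}
The map $y \mapsto \fp_y$ is a bijection from $\coprod_\tau Y_\tau$ to the set of prime ideals of $A$.
\end{theorem}

\begin{proof}
Define the type of a prime $\fp$ by letting $s_a$ be the largest $s$ with $I(s,a) \not\subset \fp$. For $y \in Y_\tau$ the ideal $\fp_y$ has type $\tau$, by \S\ref{ss:minors}. The map $\nu_m$ is non-zero on the fiber at $y$. So a section $g$ of $\cL^m$, with $m \gg 0$, vanishes at $y$ if and only if $\mu_m(g \otimes T^{\otimes m}) \subset \fp_y/\fri_\tau$. Thus $\fp_y$ determines $y$.

Now let $\fp$ be any prime of type $\tau$. It contains $\fri_\tau$, and contains no $\fri_\sigma$ with $\sigma<\tau$. So $A/\fp$ has no non-zero submodule in $\Mod_{<\tau}$. By Proposition~\ref{prop:compare}, the kernel of $A \to \Gamma(Y,B/\fp B)$ is $\fp$. Choose an ideal $\fq$ of $B$ that is maximal among those for which $A \to \Gamma(Y,B/\fq)$ has kernel $\fp$. Since $\fp$ is prime, so is $\fq$. Hence $\fq \cap \cO_Y$ defines an integral subscheme $Z$, and $B/\fq$ is torsion-free over $\cO_Z$. Let $y$ be the generic point of $Z$. If the image of $\fq$ in $B_y$ were non-zero then $\fq$ would contain some $\Delta_a$, by Proposition~\ref{prop:ideals}. This is impossible, as $I(s_a,a) \not\subset \fp$. Therefore $\fp=\fp_y$.
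\end{proof}

\subsection{$\mathrm{FI}_d$-modules}

For a polynomial representation $M$, let $M^{\rm ml}$ be the sequence of its weight spaces of weight $(1^n)$, regarded as representations of the symmetric groups $S_n$. An $\mathrm{FI}_d$-module is a module over the twisted commutative algebra $A^{\rm ml}$.

\begin{corollary} \label{cor:FId}
Every finitely generated $\mathrm{FI}_d$-module over $\bk$ lies in the triangulated category generated by the complexes $\RG(\Gr, \Sym(Q \otimes V) \otimes \cG \otimes T)^{\rm ml}$. Here $\Gr$ is a Grassmannian of $E$ with tautological quotient $Q$, the sheaf $\cG$ is coherent, and $T \in \cV$ is simple.
\end{corollary}

\begin{proof}
A finitely generated $\mathrm{FI}_d$-module $(N_n)$ is $M^{\rm ml}$ for the finitely generated $A$-module $M=\bigoplus_n (V^{\otimes n} \otimes N_n)_{S_n}$. The functor $(-)^{\rm ml}$ is exact, and the relations $F_a \otimes V^{(a)}$ with $a>0$ do not affect the weights $(1^n)$. So in $\Phi_\tau(\cN)^{\rm ml}$ we may replace $B_\tau$ by $\Sym(Q_0 \otimes V)$. Now use Theorem~\ref{thm:main}(a), and the projection formula for the map from $Y_\tau$ to the Grassmannian that records $F_0$.
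\end{proof}

\part{Invariants of $A$-modules}

\section{Characters} \label{sec:K}

We compute the Koszul homology of the generators in \S\ref{ss:koszul}, and use it to determine the Grothendieck group in \S\ref{ss:K}.

\subsection{Koszul homology} \label{ss:koszul}

On $Y_\tau$, put $\cH=\bigoplus_a G_a \otimes V^{(a)}$. Its $a$th summand has degree $p^a$.

\begin{lemma} \label{lem:tor}
We have $\Tor_i^{A_Y}(B_\tau,\cO_Y)=\lw{i}\cH$. For each coherent polynomial sheaf $\cN$ there is a spectral sequence
\[
\rH^j(Y_\tau, \cN \otimes \lw{i}\cH) \implies \Tor^A_{i-j}(\Phi_\tau(\cN), \bk).
\]
\end{lemma}

\begin{proof}
We may evaluate on $\bk^n$. Let $\fa$ be the kernel of $A_Y \to B_\tau$. The map $F_a \otimes V^{(a)} \to \fa/\fm\fa$ kills $F_{a-1}^{(1)} \otimes V^{(a)}$, which is spanned by $p$th powers of elements of $\fa$. By \S\ref{ss:local}, the resulting map $\cH \to \fa/\fm\fa$ is an isomorphism, and $\fa$ is locally generated by a regular sequence contained in $\fm$. The Tor algebra is therefore the exterior algebra on $\cH$.

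The Koszul complex $B_\tau \otimes \lw{\bullet}(E \otimes V)$ has $\cO_Y$-flat terms and homology. So its tensor product with $\cN$ has homology $\cN \otimes \lw{\bullet}\cH$. Take the hypercohomology spectral sequence of this complex.
\end{proof}

\subsection{The Grothendieck group} \label{ss:K}

Let $\Theta_M$ be the character of $M$. It lies in the completion of $\Lambda$, in variables $t_1,t_2,\ldots$. By Lemma~\ref{lem:tor}, the character of $B_\tau$, taken with coefficients in $\rK(Y_\tau)$, is
\[
\theta_\tau=\prod_{j \ge 1} b_\tau(t_j), \qquad b_\tau(t)=(1-t)^{-d} \prod_a \sum_i (-t^{p^a})^i \, [\lw{i}G_a].
\]

\begin{theorem} \label{thm:K}
The functors $\Phi_\tau$ induce an isomorphism
\[
\bigoplus_\tau \rK(Y_\tau) \otimes \Lambda \to \rK(\Mod_A).
\]
The character of a finitely generated module $M$ can be written uniquely as a finite sum
\[
\Theta_M=\sum_\tau \chi(Y_\tau, z_\tau \theta_\tau), \qquad z_\tau \in \rK(Y_\tau) \otimes \Lambda,
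\]
and the class of $M$ is $(z_\tau)$. In particular, this class is determined by $\Theta_M$.
\end{theorem}

\begin{proof}
The map is surjective by Theorem~\ref{thm:main}(a), and it sends $(z_\tau)$ to a class with the stated character. It remains to show that $\sum_\tau \chi(Y_\tau,z_\tau\theta_\tau)=0$ forces every $z_\tau$ to vanish.

We use some standard facts about towers of Grassmann bundles \cite[\S 14.6]{Fu}. The group $\rK(Y_\tau)$ is free of finite rank, and its Euler pairing is non-degenerate. The Chern character identifies $\rK(Y_\tau)_\bQ$ with the rational Chow ring, which is generated as an algebra by the components $\ch_i(G_a)$.

Let $P_r$ be the power sums, and let $\psi^l$ be the Adams operations. Taking logarithms gives
\[
\theta_\tau=\exp\Big( \sum_{r \ge 1} \beta_{\tau,r} \frac{P_r}{r} \Big), \qquad
\beta_{\tau,r}=d-\sum_{p^a \mid r} p^a \, \psi^{r/p^a}(G_a).
\]
Choose $N$ so that the $z_\tau$ involve only $P_1,\ldots,P_N$. For $r>N$, the operator $r\,\partial/\partial P_r$ acts on $\chi(Y_\tau,z_\tau\theta_\tau)$ by multiplying $z_\tau$ by $\beta_{\tau,r}$. This element is the sum of a nilpotent element and the integer $d-\sum_{p^a \mid r} p^a \rank(G_a)$. These integers, for $r>N$, determine $\tau$. So the terms of our sum lie in distinct simultaneous generalized eigenspaces, and each term vanishes. Applying the operators again, we get
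\[
\chi(Y_\tau, \alpha z_\tau\theta_\tau)=0
\]
for every $\alpha$ in the $\bQ$-algebra $R$ generated by the $\beta_{\tau,r}$ with $r>N$.

We claim that $R=\rK(Y_\tau)_\bQ$. Suppose that $R$ contains all $\ch_i(G_b)$ with $b<a$. Taking $r=lp^a$, with $l$ large and prime to $p$, shows that $R$ contains $\psi^l(G_a)=\sum_i l^i \ch_i(G_a)$. As this holds for infinitely many $l$, it contains each $\ch_i(G_a)$. The claim follows by induction on $a$. Non-degeneracy now gives $z_\tau\theta_\tau=0$, and $\theta_\tau$ is invertible.
\end{proof}

\section{Local cohomology and resolutions} \label{sec:homological}

In \S\ref{ss:loccoh} and \S\ref{ss:res} we prove the finiteness theorems that follow from the decomposition of $\rD^b(A)$. The example in \S\ref{ss:example} shows how they fall short of their analogues in characteristic zero.

\subsection{Local cohomology} \label{ss:loccoh}

Call an $A$-module {\bf torsion} if it is a union of modules of finite length. As in \cite{SS1}, let $\rH^i_\fm$ be the derived functors of the functor that takes the maximal torsion submodule.

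\begin{theorem} \label{thm:loccoh}
For $M \in \Mod_A$, each $\rH^i_\fm(M)$ has finite length, and $\rH^i_\fm(M)=0$ for $i \gg 0$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:triangle}, with $\Sigma$ consisting of the zero type. For this type, $Y_\tau$ is a point and $B_\tau=\bk$. So $M_\Sigma$ has cohomology of finite total length. We show that $\RG_\fm(M)=M_\Sigma$.

First, an essential extension of a torsion module is torsion. Indeed, if $N$ is a finitely generated submodule of the extension, then its torsion submodule has bounded degree. So $N_{\ge n}$ has no torsion for $n \gg 0$, and it must vanish. Thus a torsion module has a resolution by torsion injectives, and $\RG_\fm(M_\Sigma)=M_\Sigma$.

Next, suppose $\tau \ne 0$, and let $J$ be as in Lemma~\ref{lem:orth}. Simple modules are killed by $I(s_0,0) \subset \fm$, so they have no Ext groups into $J$. The terms in the minimal injective resolution of $J$ therefore have no torsion, and $\RG_\fm(J)=0$. It follows that $\RG_\fm$ vanishes on $\cD_\tau$, and so on $M^\Sigma$.
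\end{proof}

\subsection{Free resolutions} \label{ss:res}

For a type $\tau$, put $c_\tau=\sum (q_i-1)$, where the sum is over the finite $q_i$. Let $\Sigma(e)$ be the set of types with $s_\infty \le e$, which is downward closed. For a non-zero module $M$, let $e(M)$ be the least $e$ such that $M_{\Sigma(e)} \ne 0$. We have $0 \le e(M) \le d$.

\begin{theorem} \label{thm:res}
Let $M \in \Mod_A$ be non-zero. Choose finitely many types such that $M$ lies in the category generated by the corresponding $\cD_\tau$. Let $q$ be a power of $p$ that bounds all of their finite $q_i$, and let $c$ be the largest of their $c_\tau$. There is a constant $C$ such that:
\begin{enumerate}[\rm (a)]
\item $\Tor_i^A(M,\bk)$ is concentrated in degrees $\le qi+C$, for all $i$.
\item $\reg M(\bk^n) \le cn+C$, for all $n$.
\item $|\pdim M(\bk^n)-(d-e(M))n| \le C$, for $n \gg 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
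The sheaf $\lw{i}\cH$ has degrees $\le qi$. Its value on $\bk^n$ has degrees $\le i+c_\tau n$, and vanishes for $i>(d-s_\infty)n$. In Lemma~\ref{lem:tor}, both the index $j$ and the degree of $\cN$ are bounded. So (a) and (b) hold for the generators $\Phi_\tau(\cN)$, and bounds of this form pass to shifts and cones.

Put $e=e(M)$. Since $M_{\Sigma(e-1)}=0$, the module $M$ is built from generators with $s_\infty \ge e$. The same argument now gives $\pdim M(\bk^n) \le (d-e)n+C$.

For the lower bound, note that $\Hom(M_{\Sigma(e)}, M)=\Hom(M_{\Sigma(e)},M_{\Sigma(e)})$ is non-zero. So $\Ext^i_A(N,M) \ne 0$ for some $i$ and some $N \in \Mod_A$ killed by an ideal $\fri_\sigma$ with $\sigma \in \Sigma(e)$. The module $N(\bk^n)$ is supported on matrices of rank $\le e$, and so has dimension at most $e(n+d-e)$ for $n \ge d$.

Resolve $N$ by modules $A \otimes P_j$, with $P_j \in \cV$ projective of finite length. Let $n$ exceed the degrees of $P_0,\ldots,P_{i+1}$. The complex $H^\bullet=\Hom_\bk(P_\bullet(\bk^n), M(\bk^n))$ computes the ordinary Ext groups of $N(\bk^n)$ and $M(\bk^n)$ over $A(\bk^n)$. Ext groups of polynomial functors of degree $\le n$ agree with those of the corresponding rational $\GL_n$-modules \cite[Corollary~3.13]{FS}. Hence $H^0,\ldots,H^{i+1}$ are acyclic for the functor of $\GL_n$-invariants, and the invariants of $H^\bullet$ compute $\Ext_A^j(N,M)$ for $j \le i$. If $H^\bullet$ were exact in degrees $\le i$, then its invariants would be too. So the ordinary Ext group is non-zero in some degree $j \le i$.

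By Ischebeck's theorem \cite[Theorem~17.1]{Ma}, ordinary Ext groups vanish in degrees below $\depth M(\bk^n)-\dim N(\bk^n)$. Thus $\depth M(\bk^n) \le e(n+d-e)+i$. The Auslander--Buchsbaum formula gives the required lower bound on $\pdim M(\bk^n)$.
\end{proof}

\subsection{Example: a jump at each power of $p$} \label{ss:example}

On a Grassmannian, the bundle $G_0$ is a subbundle of a trivial bundle. On a variety of unseparated flags, the bundles $G_a$ with $a>0$ are only subquotients of trivial bundles, and they can have positive degree on a curve. This is the source of the following behavior. Recall that $\epsilon(n)=1$ if $n$ is a power of $p$, and $\epsilon(n)=0$ otherwise.

\begin{theorem} \label{thm:example}
Suppose that $d=3$ and that $\bk$ contains an element $t$ transcendental over $\bF_p$. Then there is a finitely generated $A$-module $M$ such that, for $n \gg 0$,
\[
\pdim M(\bk^n)=2n-1+\epsilon(n), \qquad \reg M(\bk^n)=(p-1)n+\epsilon(n).
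\]
\end{theorem}

Take $\tau=(2,1,1,\ldots)$. A point of $Y=Y_\tau$ is a line $F_0 \subset E$ and a plane $F_1 \subset E^{(1)}$ that contains $F_0^{(1)}$. Both $G_0$ and $G_1$ are line bundles, and the other $G_a$ vanish.

\begin{lemma} \label{lem:sheaf}
There is a coherent sheaf $\cG$ on $Y$, with one-dimensional support, such that the groups $\rH^s(i,j)=\rH^s(Y, \cG \otimes G_0^i \otimes G_1^j)$ have the following properties for $i,j \ge 0$.
\begin{enumerate}[\rm (a)]
\item If $i<j$ then $\rH^0(i,j) \ne 0$ and $\rH^1(i,j)=0$.
\item The groups $\rH^0(i,i)$ and $\rH^1(i,i)$ are both non-zero if $i$ is a power of $p$, and are both zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a basis $x_1,x_2,x_3$ of $E$. Define $\gamma \colon \bP^1 \to Y$ as follows. At $[u:v]$, let $F_0$ be spanned by $u^2x_1+uvx_2+v^2x_3$. Let $F_1$ be the kernel of the linear form with coefficients
\[
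(v^{2p-2},\ u^{p-2}v^p-u^pv^{p-2},\ -u^{2p-2}) \quad \text{if $p>2$}, \qquad (0,\ v^2,\ -u^2) \quad \text{if $p=2$}.
\]
This form is nowhere zero and kills $(u^{2p},u^pv^p,v^{2p})$, so $\gamma$ is well-defined. We have $\gamma^*G_0=\cO(-2)$ and $\gamma^*\det F_1=\cO(2-2p)$. Hence $\gamma^*G_1=\cO(2)$, and the pullback of $L=G_0 \otimes G_1$ is trivial.

Let $0=[1:0]$ and $\infty=[0:1]$, and let $y_0$ and $y_\infty$ be their images in $Y$. The element $g_z=\operatorname{diag}(1,1,z)$ of $\GL(E)$ fixes both points. It acts on the fiber of $L$ at $y_0$ by $1$, and on the fiber at $y_\infty$ by $z$. Use a trivialization of $\gamma^*L$ to identify these two fibers with $\bk$. Then the pullback of $L$ along $g_z \circ \gamma$ has a nowhere vanishing section whose values at $0$ and $\infty$ are $1$ and $z$.

Let $\gamma_1,\gamma_2,\gamma_3$ be the finite maps $g_z \circ \gamma$ with $z=1,\ t,\ 1+t$. Let $\cG$ be the kernel of the surjection
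\[
\bigoplus_{r=1}^3 (\gamma_r)_*\cO \to \bk(y_0)^{2} \oplus \bk(y_\infty)
\]
that sends $(f_1,f_2,f_3)$ to
\[
\big(f_1(0)-f_2(0),\ \ f_1(0)-f_3(0),\ \ f_1(\infty)+f_2(\infty)-f_3(\infty)\big).
\]
For $i \le j$, the groups $\rH^0(i,j)$ and $\rH^1(i,j)$ are the kernel and cokernel of the induced map
\[
\rH^0(\bP^1,\cO(2j-2i))^{3} \to \bk^3.
\]
If $i<j$ then sections take arbitrary values at $0$ and $\infty$, and the source has dimension at least $9$. This proves (a). If $i=j$ then the matrix of the map is
\[
\begin{pmatrix} 1 & -1 & 0 \\ 1 & 0 & -1 \\ 1 & t^i & -(1+t)^i \end{pmatrix}.
\]
It is singular exactly when $1+t^i=(1+t)^i$. Since $t$ is transcendental, this happens if and only if $i$ is a power of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $N=\Phi_\tau(\cG)$. The spectral sequence of Lemma~\ref{lem:tor} degenerates, since $\cG$ has one-dimensional support. So the Tor groups of $N(\bk^n)$ are filtered by the spaces
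\[
\rH^s(i,j) \otimes \lw{i}(\bk^n) \otimes \lw{j}(\bk^n)^{(1)}, \qquad s \in \{0,1\}, \quad 0 \le i,j \le n.
\]
The displayed space has homological degree $i+j-s$ and internal degree $i+pj$.

The only term that can reach homological degree $2n$ is $\rH^0(n,n)$, and $\rH^0(n-1,n) \ne 0$. By Lemma~\ref{lem:sheaf}, the top homological degree is therefore $2n-1+\epsilon(n)$.

The internal degree exceeds the homological degree by $(p-1)j+s$. For $j<n$ this is at most $(p-1)n$. The value $(p-1)n$ is attained by $\rH^0(n-1,n)$. For $j=n$ and $s=1$, the only possible term is $\rH^1(n,n)$. So the largest value is $(p-1)n+\epsilon(n)$.

Finally, represent $N$ by a complex $F_\bullet$ of finitely generated projective modules, bounded on the right. It is exact in positive homological degrees, so $F_{\ge 0}$ resolves $M=\operatorname{coker}(F_1 \to F_0)$. Thus $M$ and $N$ have the same Tor groups in positive homological degrees. The group $\Tor_0^A(M,\bk)$ has bounded degree, and the theorem follows.
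\end{proof}

\end{document}
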